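\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[Th]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bE}{\mathbf C_{XY}}
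\newcommand{\bG}{\mathbf G}
\newcommand{\wtG}{\widetilde{\mathbf G}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sk}{\mathsf k}
\newcommand{\sw}{\mathsf w}
\newcommand{\hK}{\widehat K}
\newcommand{\hL}{\widehat L}
\newcommand{\hU}{\widehat U}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\rF}{\mathrm F}
\newcommand{\Op}{O_\prec}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Cleaning cross-covariance matrices down to the optimal scale]{Cleaning singular values of cross-covariance matrices\\ down to the optimal scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benaych-Georges, Bouchaud and Potters estimate a large cross-covariance matrix from $T$ observations by cleaning the singular values of its empirical version. Their method rests on a data-based approximation of an oracle function $L(z)$. They obtained the error $T^{-1}|\Im z|^{-5}$ for Gaussian data, and conjectured the error $(T|\Im z|)^{-1}$ down to the scale $1/T$. We prove this conjecture for their main formula, everywhere in the spectrum, for every bounded covariance and for all data whose quadratic forms concentrate, and we show that this error is sharp. Their second formula needs a correction. We then prove that the cleaning attains the squared Frobenius loss of the oracle up to $O(T^{1-c})$, with no regularity assumption on the spectrum.
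\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Let $(X(t),Y(t))_{t=1,\dots,T}$ be independent copies of a centered vector $(X,Y)\in\R^n\times\R^p$, with $n\le p$. When $n$ and $p$ are comparable with $T$, the empirical matrix
\[
\bE:=\frac1T\sum_{t=1}^TX(t)Y(t)'=\sum_{k=1}^ns_k\bu_k\bv_k',\qquad s_1\ge\dots\ge s_n\ge0,
\]
is a poor estimator of $\cC:=\E XY'$. In the spirit of the work of Ledoit and P\'ech\'e \cite{LP} on covariance matrices, Benaych-Georges, Bouchaud and Potters \cite{BBP} keep the singular vectors $\bu_k,\bv_k$ and modify the singular values $s_k$; see \cite{MBM} for a recent use in finance. For the Frobenius norm, the best replacement for $s_k$ is the unobservable \emph{oracle value} $o_k:=\bu_k'\cC\bv_k$. These values are encoded in the \emph{oracle function}
\[
L(z):=\frac1T\sum_{k=1}^n\frac{s_ko_k}{z^2-s_k^2}.
\]
The main theorem of \cite{BBP} (Theorem 2.3; we use the numbering of the arXiv version) gives an explicit function $\hL$ of the data such that, for Gaussian data,
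\begin{equation}\label{eq:old}
L(z)=\hL(z)+O\Big(\frac1{T|\Im z|^5}\Big).
\end{equation}

Three questions are left open there. First, \eqref{eq:old} says nothing below $|\Im z|=T^{-1/5}$, while the algorithm evaluates $\hL$ at a height of order $T^{-1/4}$. The error is conjectured in \cite[Remark 2.6]{BBP} to be essentially $(T|\Im z|)^{-1}$, down to the scale $1/T$. Second, the non-Gaussian case is only discussed informally. Third, $L$ gives access to local averages of the $o_k$, whereas the optimality of the algorithm requires the $o_k$ themselves, in mean square \cite[Remark 2.2]{BBP}.

Much more is known for sample \emph{covariance} matrices. Optimal local laws are proved in \cite{BEKYY,KY}, and under concentration of quadratic forms alone in \cite{FMPW,MM}. A local Ledoit--P\'ech\'e law is given in \cite{LR}. Oracle values are studied in \cite{DLY} and, with rates under regularity assumptions on the limiting spectrum, in \cite{LinPan}; see also \cite{ETH}. The estimates of \cite{SD} need no regularity, but stay at a fixed distance from the spectrum. These results do not apply to $\bE$, which is governed by a $2\times2$ matrix equation instead of a scalar one. We know of no earlier improvement of \eqref{eq:old}.

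\subsection{Contents of the paper}
\subsubsection{Purpose}
We answer the three questions. On the joint covariance of $(X,Y)$ we assume only a bound on its norm. It may be singular, and the spectrum of $\bE$ may have edges, cusps, outliers or a singularity at $0$.

\subsubsection{Main contributions}
\begin{itemize}
\item Theorem \ref{th:main} gives the conjectured error for all $|\Im z|\ge T^{-1+\eps}$, without Gaussianity or independence of the coordinates. As usual for local laws, it loses an arbitrarily small power of $T$. Proposition \ref{prop:sharp} is the matching lower bound.
\item The conjecture also concerns a second formula, for identity covariances. Proposition \ref{prop:second} shows that it holds with the conjectured error in squared form, away from $z=0$, but that the branch of the square root chosen in \cite{BBP} can be the wrong one.
\item Theorem \ref{th:reg} shows that $o_k$ is, in mean square, a regular function of $s_k$. Theorem \ref{th:algo} deduces the asymptotic optimality of the algorithm, with a polynomial rate. We do not claim that this last rate is sharp.
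\end{itemize}

The proof of Theorem \ref{th:main} uses neither a deterministic equivalent nor the stability of a self-consistent equation. We read $\hL$ as a harmonic mean of leave-out matrices, and compare it with their arithmetic mean in a random norm adapted to the problem. We borrow the continuity argument in $\Im z$ from \cite{ESY}, and a moment inequality from the theory of stable learning algorithms \cite{FV,BKZ}. The proof of Theorem \ref{th:reg} borrows the two-resolvent approach to eigenvector overlaps \cite{CES,LinPan} and the positivity-preserving stability operator of \cite{AEK}. The flatness assumption of \cite{AEK} is replaced by a sign argument.

\subsection{Notations}
The transpose of a matrix $Q$ is $Q'$, its adjoint is $Q^*$, and $\Re Q=(Q+Q^*)/2$, $\Im Q=(Q-Q^*)/2\ii$. The operator, Frobenius and $L^q$ norms are $\|\cdot\|$, $\|\cdot\|_\rF$ and $\|\cdot\|_q$. Constants $C,c>0$ depend only on the constants in (H1) and (H2) below and on fixed exponents such as $\eps$, and $T$ is always large in terms of these.

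An event holds \emph{with high probability} (w.h.p.) if, for every $d$, its probability is at least $1-T^{-d}$ for large $T$. We write $u\prec v$ or $u=\Op(v)$ if, for every $\tau>0$, w.h.p.\ $\|u\|\le T^\tau v$ simultaneously for all the values of $z$ under consideration.

\section{Main results and algorithms}

\subsection{Model}
Let $m:=n+p$ and
\[
\begin{pmatrix}X\\Y\end{pmatrix}=\Sigma^{1/2}\xi,\qquad \Sigma=\begin{pmatrix}\cA&\cC\\ \cC'&\cB\end{pmatrix},\qquad \E\xi=0,\quad \E\xi\xi'=I_m .
\]
We assume throughout that:
\begin{itemize}
\item[(H1)] $m\le\fM T$ and $\|\Sigma\|\le\fM$;
\item[(H2)] $\|\xi'\sB\xi-\Tr\sB\|_q\le C_q\|\sB\|_\rF$ for all $q\ge2$ and all deterministic matrices $\sB$.
\end{itemize}
Hypothesis (H2) is of the type used in \cite{FMPW,MM}. It holds for Gaussian vectors, for independent coordinates with bounded moments, and under a Poincar\'e inequality with bounded constant.

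Let $\mathbf C_X,\mathbf C_Y$ be the empirical covariance matrices of $X$ and $Y$. As in \cite{BBP}, set $\bG:=(z^2-\bE\bE')^{-1}$, $\wtG:=(z^2-\bE'\bE)^{-1}$ and
\[
G:=\tfrac1T\Tr\bG,\quad H:=\tfrac1T\Tr\bG\bE\bE',\quad A:=\tfrac1T\Tr\bG\mathbf C_X,\quad B:=\tfrac1T\Tr\wtG\mathbf C_Y,
\]
\[
\Theta:=\frac{z^2AB}{1+H},\qquad \hL:=\frac{H-\Theta}{1+H-\Theta}.
\]
Note that $L=\frac1T\Tr\bG\bE\cC'$. By conjugation it suffices to consider the upper half-plane. For $\eps>0$ we set
\[
\cD_\eps:=\{z=E+\ii\eta:\ |E|\le T,\ T^{-1+\eps}\le\eta\le T\}.
\]

\subsection{Estimations of the oracle function}

\begin{Th}[Oracle function estimation I]\label{th:main}
For every $\eps>0$, uniformly in $z\in\cD_\eps$,
\[
L(z)=\hL(z)+\Op\Big(\frac1{T\Im z}\Big).
\]
\end{Th}

\begin{propo}[Sharpness]\label{prop:sharp}
Let $n=p=\lfloor T/2\rfloor$, $X=Y\sim\mathcal N(0,I_n)$ and $z=1+\ii\eta$ with $T^{-1+\eps}\le\eta\le T^{-\eps}$. For every $\tau>0$ and large $T$, we have $\|\hL(z)-L(z)\|_2\ge T^{-\tau}/(T\eta)$.
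\end{propo}

Theorem \ref{th:main} determines the sum of the oracle values over any interval away from $0$, up to an almost bounded error.

\begin{cor}\label{cor:sums}
Let $\eta=T^{-1+\eps}\le1$. Uniformly in $0<x_1<x_2\le\fM$,
\[
\sum_{k:\,x_1\le s_k\le x_2}o_k=-\frac{2T}\pi\int_{x_1}^{x_2}\Im\hL(x+\ii\eta)\ud x+\Op\Big(\frac{T^\eps}{x_1}\Big).
\]
\end{cor}

When $\cA=I_n$ and $\cB=I_p$, \cite[Theorem 2.5]{BBP} proposes a second approximation of $L$, with the principal square root:
\begin{equation}\label{eq:second}
\frac{1+2H-\sqrt{1+4\varkappa}}{2(1+H)},\qquad \varkappa:=\Big(\frac{p-n}T+z^2G\Big)G(1+H)^2 .
\end{equation}

\begin{propo}[Oracle function estimation II]\label{prop:second}
If $\cA=I_n$ and $\cB=I_p$, then uniformly in $z\in\cD_\eps$ with $|z|\ge\eps$,
\[
\big(1+2H-2(1+H)L\big)^2=1+4\varkappa+\Op\Big(\frac1{T\Im z}\Big).
\]
However, for $n=p=T$, $\Sigma=I_m$ and $z=\ii/10$, we have $L=0$, while \eqref{eq:second} tends to $-3$ in probability.
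\end{propo}

\subsection{Algorithmic consequences}
The pairing of $\bu_k$ with $\bv_k$ is arbitrary when $s_k=0$, so all the estimators we compare leave the null singular values at zero. The next result passes from averages to individual oracle values.

\begin{Th}[Regularity of the oracle values]\label{th:reg}
There are absolute constants $a\ge1$ and $\theta_0>0$ with the following property. Fix $\theta\in(0,\theta_0]$ and let $\delta=T^{-\theta}$. Then w.h.p.\ there is a function $\varphi:[0,\infty)\to[-\fM,\fM]$, which vanishes on $[0,\delta]$ and is $\fM\delta^{-a}$-Lipschitz, such that
\[
\sum_{k:\,s_k>0}\big(o_k-\varphi(s_k)\big)^2\le CT\sqrt\delta .
\]
\end{Th}

Given a bandwidth $\eta$, the cleaning algorithm of \cite{BBP}, with a threshold at $\eta$, is
\begin{equation}\label{eq:algo}
\hat s_k:=s_k\,\frac{\Im\hL(s_k+\ii\eta)}{\Im H(s_k+\ii\eta)}\quad\text{if }s_k\ge\eta,\qquad \hat s_k:=0\quad\text{otherwise}.
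\end{equation}

\begin{Th}[Optimality of the algorithm]\label{th:algo}
There is an absolute constant $c_0>0$ such that, if $\eps>0$ and $T^{-1+\eps}\le\eta\le T^{-\eps}$, then w.h.p.
\begin{equation}\label{eq:excess}
\Big\|\sum_k\hat s_k\bu_k\bv_k'-\cC\Big\|_\rF^2-\min_{(d_k)}\Big\|\sum_{s_k>0}d_k\bu_k\bv_k'-\cC\Big\|_\rF^2=\sum_{s_k>0}(\hat s_k-o_k)^2\le T^{1-c_0\eps}.
\end{equation}
If moreover $\eta\ge T^{-1/2+\eps}$, the threshold is not needed: w.h.p., provided $s_1\ge\eta$, \eqref{eq:excess} also holds when the first formula of \eqref{eq:algo} is used for all $s_k>0$.
\end{Th}

\begin{rmk}
Algorithm 1 of \cite{BBP}, without its optional isotonic step, uses no threshold, takes positive parts, and has $\eta=(npT)^{-1/12}$. This bandwidth is covered by $\eps=1/12$. Since $(x_+-o)^2-(o_+-o)^2\le(x-o)^2$, the same bound holds for its excess loss over the best \emph{nonnegative} $d_k$. For $n$ of order $T$, the bound is $o(n)$, which is the criterion of \cite[Remark 2.2]{BBP}. The constant $c_0$ given by our proof is small, and the best rate in \eqref{eq:excess} remains open.
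\end{rmk}

\section{Proofs}

\subsection{Linearization}
Let $z=E+\ii\eta$ with $\eta>0$, and set
\[
J:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad W_t:=\frac1{\sqrt T}\begin{pmatrix}X(t)&0\\0&Y(t)\end{pmatrix}\in\R^{m\times2},
\]
\[
F:=\sum_tW_tJW_t'=\begin{pmatrix}0&\bE\\ \bE'&0\end{pmatrix},\qquad R:=(z-F)^{-1}=\begin{pmatrix}z\bG&\bG\bE\\ \bE'\bG&z\wtG\end{pmatrix}.
\]
Let $W$ be an independent copy of $W_1$, and let $\E_W$ be the expectation over $W$ alone. For $\sB\in\C^{m\times m}$ and $Q\in\C^{2\times2}$, define the positivity-preserving maps
\[
\Gamma[\sB]:=\E_WW'\sB W,\qquad \hG[\sB]:=\frac1T\sum_tW_t'\sB W_t,\qquad \cS[Q]:=T\,\E_WWQW'.
\]
We have $\Tr Q\Gamma[\sB]=\frac1T\Tr\cS[Q]\sB$ and $\sC:=\cS[J]=\left(\begin{smallmatrix}0&\cC\\ \cC'&0\end{smallmatrix}\right)$. For $x\in\C^2$, we have $W_tx=\sw_x\xi_t$ with $\sw_x:=T^{-1/2}\operatorname{diag}(x_1I_n,x_2I_p)\Sigma^{1/2}$, so that
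\begin{equation}\label{eq:w}
\|\sw_x\|\le C|x|/\sqrt T,\qquad x'\Gamma[\sB]y=\Tr\sw_x'\sB\sw_y,\qquad \cS[xx^*]=T\sw_x\sw_x^*.
\end{equation}
Let $\ell:=\|\frac1T\sum_t\xi_t\xi_t'\|$. Then $\ell\prec1$ by Section \ref{app:conc}, and
\begin{equation}\label{eq:dom}
\|F\|\le\Big\|\sum_tW_tW_t'\Big\|\le\fM\ell,\qquad \hG[\sB]\preceq\ell\,\Gamma[\sB]\quad\text{for }\sB\succeq0 .
\end{equation}

The central objects are the complex symmetric $2\times2$ matrices
\[
M:=\Gamma[R],\qquad D:=J-M,\qquad K:=D^{-1},\qquad \hK:=J+J\hG[R]J=\begin{pmatrix}zB&1+H\\1+H&zA\end{pmatrix}.
\]
They satisfy $L=1-D_{12}$ and $\hL=1-(\hK^{-1})_{12}$. The matrices
\[
V:=\Im D=\eta\Gamma[RR^*],\qquad U:=-\Im K=KVK^*,\qquad \hU:=-\Im\hK=\eta J\hG[RR^*]J
\]
are real and nonnegative definite. The inverses above exist, and
\begin{equation}\label{eq:inv}
\|K\|\le C(1+1/\eta),\qquad \|\hK^{-1}\|\le C(1+\ell/\eta).
\end{equation}
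Indeed, let $|x|=1$ and $d=|Dx|$. Then $\eta\E_W|RWx|^2=x^*Vx\le d$, so $1\le d+|Mx|\le d+C\sqrt{d/\eta}$ by Cauchy--Schwarz. The same argument applies to $J+\hG[R]$.

For $I\subset\{1,\dots,T\}$, let $W_I$ be the $m\times2|I|$ matrix $(W_t)_{t\in I}$. A $2\times2$ matrix acts block-diagonally on $\C^{2|I|}$. Set
\[
R^I:=(z-F+W_IJW_I')^{-1},\qquad M^I:=\Gamma[R^I],\qquad K_I:=(J-W_I'R^IW_I)^{-1}.
\]
The Woodbury formula gives
\begin{equation}\label{eq:wood}
R=R^I+R^IW_IK_IW_I'R^I,\qquad RW_I=R^IW_IK_IJ,\qquad K_I=J+JW_I'RW_IJ.
\end{equation}
As $R-R^I$ has rank at most $2|I|$ and norm at most $2/\eta$,
\begin{equation}\label{eq:rank}
\|M-M^I\|\le C|I|/(T\eta).
\end{equation}

\subsection{Proof of Theorem \ref{th:main}}
We prove the following stronger statement.

\begin{propo}\label{prop:matrix}
Uniformly in $\cD_\eps$, we have $\hK^{-1}=D+\Op(1/(T\eta))$ and $\Im H=\Op(1)$.
\end{propo}

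\subsubsection{The good event}
Fix $0<\tau\le\eps/9$ and let $b:=\lfloor T^\tau\rfloor$. Split $\{1,\dots,T\}$ into blocks $I$ of sizes between $b$ and $2b$. Take a grid of mesh $T^{-C_*}$ in $\cD_\eps$, with $C_*$ a large absolute constant.

We claim that w.h.p.\ $\ell\le b$ and the following bounds hold at every grid point:
\begin{align}
&|\xi_s'\sB\xi_t-\mathbf 1_{s=t}\Tr\sB|\le b\|\sB\|_\rF,\label{eq:a}\\
&\tfrac12|I|\,\|\sB\|_\rF^2\le\sum_{t\in I}|\sB\xi_t|^2\le2|I|\,\|\sB\|_\rF^2,\label{eq:b}\\
&\Big\|\sum_I\sum_{t\in I}(W_t'R^IW_t-M^I)\Big\|\le b/\eta.\label{eq:c}
\end{align}
The first two are claimed for all blocks $I$, all $s,t\in I$, and all $\sB$ of the form $\sw_x'R^I\sw_y$ or $R^I\sw_y$ with $x,y\in\C^2$. In particular, $x$ and $y$ may depend on the data.

These matrices $\sB$ lie in a space of dimension at most $6$, which is independent of $(\xi_t)_{t\in I}$. Let $(\sB_i)$ be an orthonormal basis of it. Applying \eqref{eq:mom} to the $\sB_i$ and to the $\sB_i^*\sB_j$ gives \eqref{eq:a} and \eqref{eq:b}.

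For \eqref{eq:c}, apply Lemma \ref{lem:BKZ} to the variables $\zeta_I=(\xi_t)_{t\in I}$, with $g_I$ a fixed entry of the inner sum. By \eqref{eq:mom} and $\|\E R^I\|_\rF\le\sqrt m/\eta$, we can take $\alpha=C_q\sqrt b/(\sqrt T\eta)$. Removing a second block changes $R^I$ by at most $C\sqrt b/\eta$ in Frobenius norm, so we can take $\beta=C_qb/(T\eta)$. There are at most $T/b$ blocks, hence $\|\sum_Ig_I\|_q\le C_q\log T/\eta$. Markov's inequality and a union bound prove the claim.

From now on we work on this event.

\subsubsection{An adapted norm}
Set
\[
\gamma:=\frac{b^9}{T\eta}\le1,\qquad \Lambda:=\big(V+\gamma(1+KK^*)^{-1}\big)^{-1/2},
\]
so that $(\Lambda')^{-2}=V+\gamma(1+K^*K)^{-1}$. Write $K=\Lambda\sk\Lambda'$ and $K_I=\Lambda\sk_I\Lambda'$. We first show that
\begin{equation}\label{eq:k}
\|\sk\|\le3 .
\end{equation}
For $x\in\C^2$, we have $|V^{1/2}Kx|^2=\Im\big((Kx)^*x\big)$. This gives $\|V^{1/2}KV^{1/2}\|\le1$ and $\|V^{1/2}K(1+K^*K)^{-1/2}\|^2\le\frac12$. By transposition, $\|(1+KK^*)^{-1/2}KV^{1/2}\|^2\le\frac12$. Finally $\|(1+KK^*)^{-1/2}K(1+K^*K)^{-1/2}\|\le\frac12$. Adding the four terms, we get $\|\sk\|\le1+\sqrt{2\gamma}+\gamma/2\le3$.

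Let $\sw:=(\sw_{\Lambda e_1},\sw_{\Lambda e_2})$, an $m\times2m$ matrix, and set
\[
\mu_I:=\|\sw'R^I\sw\|_\rF,\qquad \nu_I:=\|R^I\sw\|_\rF,\qquad \Delta_I:=W_I'R^IW_I-M .
\]
Let $\mu,\nu$ be the same norms with $R$ in place of $R^I$. Then
\begin{equation}\label{eq:ward}
\nu^2=\frac{\Tr\Lambda V\Lambda}\eta\le\frac2\eta,\qquad K_I^{-1}=D-\Delta_I,\qquad \sk_I=(1-\sk\Lambda'\Delta_I\Lambda)^{-1}\sk .
\end{equation}

\subsubsection{A self-improving bound}

\begin{lem}\label{lem:boot}
Suppose that, at a grid point, $\mu_I\le b^{-3}$ and $\|\sk_I\|\le5$ for all blocks $I$. Then at this point, for all $I$,
\begin{equation}\label{eq:boot}
\mu_I\le Cb^{-4},\qquad \|\sk_I\|\le4,\qquad \|\Lambda'\Delta_I\Lambda\|\le\frac Cb,\qquad \|\Delta_I\Lambda\|\le\frac{Cb^2}{\sqrt{T\eta}}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:wood}, $R-R^I=(R^IW_I\Lambda)\sk_I(R^IW_I\Lambda)'$. By \eqref{eq:b} and \eqref{eq:w}, for $|x|=1$,
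\begin{equation}\label{eq:three}
\|\sw'R^IW_I\Lambda\|_\rF^2\le4b\mu_I^2,\qquad \|R^IW_I\Lambda\|_\rF^2\le4b\nu_I^2,\qquad \|\sw_x'R^IW_I\Lambda\|_\rF^2\le\frac{Cb\nu_I^2}T.
\end{equation}
Hence $|\mu-\mu_I|\le20b\mu_I^2$ and $|\nu-\nu_I|\le20b\mu_I\nu_I$. It follows that $\mu/2\le\mu_I\le2\mu$ and $\nu_I\le C/\sqrt\eta$.

Write $\Delta_I=(W_I'R^IW_I-M^I)-\Gamma[R-R^I]$. Bound the entries of the first term by \eqref{eq:a}, and those of the second by \eqref{eq:w} and \eqref{eq:three}. This gives
\[
\|\Lambda'\Delta_I\Lambda\|\le Cb^2\mu_I+Cb\mu_I^2,\qquad \|\Delta_I\Lambda\|\le C(b^2+b\mu_I)\nu_I/\sqrt T,
\]
which proves the last two bounds of \eqref{eq:boot}. The second bound then follows from \eqref{eq:k} and \eqref{eq:ward}. As $\Delta_I$ is symmetric and $T\eta\ge b^9$, we also have $\|\Lambda'\Delta_I\|=\|\Delta_I\Lambda\|\le1$.

It remains to improve $\mu_I$. Let $r$ be a row of $\sw'R^IW_I$. By \eqref{eq:wood}, $\tilde r:=rK_I$ is the corresponding row of $\sw'RW_IJ$, and $r=\tilde rD-\tilde r\Delta_I$. We have
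\[
|\tilde r\Delta_I|^2\le|\tilde r(\Lambda')^{-1}|^2\le\tilde rV\tilde r^*+|\tilde r|^2\le|\tilde rD|\,|\tilde r|+|\tilde r|^2 .
\]
Combined with $|\tilde rD|\le|r|+|\tilde r\Delta_I|$, this gives $|\tilde rD|\le C(|r|+|\tilde r|)$. Since $\Lambda^2\preceq\gamma^{-1}(1+KK^*)$,
\begin{equation}\label{eq:row}
|r\Lambda|^2\le2|\tilde rD\Lambda|^2+2|\tilde r|^2\le\frac2\gamma\big(|\tilde rD|^2+|\tilde r|^2\big)+2|\tilde r|^2\le\frac C\gamma\big(|r|^2+|\tilde r|^2\big).
\end{equation}
Now sum over all rows and all blocks. By \eqref{eq:b}, \eqref{eq:w} and \eqref{eq:dom},
\begin{gather*}
\sum|r\Lambda|^2\ge\frac12\sum_I|I|\mu_I^2\ge\frac{T\mu^2}8,\qquad \sum|r|^2\le\frac CT\sum_I|I|\nu_I^2\le\frac C\eta,\\
\sum|\tilde r|^2=\sum_t\|\sw'RW_t\|_\rF^2\le\fM\ell\nu^2\le\frac{Cb}\eta .
\end{gather*}
So \eqref{eq:row} yields $\mu^2\le Cb/(\gamma T\eta)=Cb^{-8}$.
\end{proof}

The hypothesis of the lemma holds at the grid points with $\eta\ge1$. There $\|\Lambda\|^2\le C/\gamma$ by \eqref{eq:inv}. Then \eqref{eq:rank} gives $\eta\nu_I^2\le2+Cb/(\gamma T\eta)\le3$, so that $\mu_I^2\le\|\sw\|^2\nu_I^2\le Cb^{-9}$. Moreover $\|\Lambda'\Delta_I\Lambda\|\le Cb^2\mu_I+Cb/(\gamma T\eta)\le C/b$, which gives $\|\sk_I\|\le4$.

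By \eqref{eq:inv} and the last identity of \eqref{eq:wood}, the quantities $\Lambda^{\pm1}$, $\mu_I$, $\sk_I$, $D$ and $\hK^{\pm1}$ are bounded on $\cD_\eps$ by a fixed power of $T$, and so are their Lipschitz constants in $z$. For $C_*$ large, the conclusion of the lemma at a grid point therefore implies its hypothesis at the grid point just below. Thus \eqref{eq:boot} holds on the whole grid.

\subsubsection{Conclusion}
By \eqref{eq:wood}, $\hK$ is the average of the $T$ diagonal $2\times2$ blocks of the matrices $K_I$. Since $K_I=K+K(\Delta_I+\Delta_IK_I\Delta_I)K$, we get $\hK=K+K\cE K$, where $\cE$ is the average of the diagonal blocks of the matrices $\Delta_I+\Delta_IK_I\Delta_I$. We have $\|\Delta_IK_I\Delta_I\|\le4\|\Delta_I\Lambda\|^2$. Hence \eqref{eq:rank}, \eqref{eq:c} and \eqref{eq:boot} give
\[
\|\cE\|\le\frac{Cb^4}{T\eta},\qquad \|\cE\Lambda\|=\|\Lambda'\cE\|\le\frac{Cb^2}{\sqrt{T\eta}},\qquad \|\Lambda'\cE\Lambda\|\le\frac Cb .
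\]
Therefore
\[
\hK^{-1}-D=-\cE+\cE\Lambda\,\sk(1+\Lambda'\cE\Lambda\sk)^{-1}\Lambda'\cE=O\Big(\frac{b^4}{T\eta}\Big).
\]

Next, $\|V^{1/2}\Lambda\|\le1$ and $\|\sk_I\|\le4$ give $\|V^{1/2}\hK V^{1/2}\|\le4$, so $\Tr\hU V\le8$. As $J\hU J\preceq\ell V$ by \eqref{eq:dom},
\[
2(\Im H)^2=2\hU_{12}^2\le\Tr\hU J\hU J\le8\ell .
\]
Both bounds extend from the grid to $\cD_\eps$ by Lipschitz continuity. As $\tau$ is arbitrarily small, Proposition \ref{prop:matrix} and Theorem \ref{th:main} follow. \qed

\subsection{Proofs of Corollary \ref{cor:sums} and Proposition \ref{prop:second}}

\begin{lem}\label{lem:count}
Uniformly in $\cD_\eps$, we have $\frac1T\Tr|R|\prec1/|z|$, and hence $\|M\|+\|\hK-J\|\prec1/|z|$.
\end{lem}

\begin{proof}
The claim is trivial if $\eta\ge|E|/4$. It is also trivial if $|E|\ge T/2$, since $\|F\|\prec1$. By symmetry, assume $4\eta<E<T/2$. We have
\begin{equation}\label{eq:ImH}
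-\Im H(x+\ii\eta)=\frac1T\sum_k\frac{2x\eta s_k^2}{|(x+\ii\eta)^2-s_k^2|^2}.
\end{equation}
For $x\in[E/2,3E/2]$, each $s_k\in[x-\eta,x+\eta]$ contributes at least $cE/(T\eta)$. By Proposition \ref{prop:matrix}, there are thus $\Op(T\eta/E)$ such singular values. Summing over these windows, the eigenvalues of $F$ in $[E/2,3E/2]$ contribute $\Op(T/E)$ to $\Tr|R|$. The others contribute at most $2m/E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sums}]
We have $2TL(z)=\sum_ko_k\big(\frac1{z-s_k}-\frac1{z+s_k}\big)$ and $|o_k|\le\fM$. For real $s$,
\[
-\frac1\pi\int_{x_1}^{x_2}\Im\frac1{x+\ii\eta-s}\ud x=\mathbf 1_{[x_1,x_2]}(s)+O\Big(\sum_{j=1,2}\frac\eta{|x_j+\ii\eta-s|}\Big).
\]
By Lemma \ref{lem:count}, the formula holds with $L$ in place of $\hL$. The difference $\hL-L$ is analytic, so its integral can be moved to the other three sides of the rectangle $[x_1,x_2]\times[\eta,1]$. There it is $\Op(1/T)$ by Theorem \ref{th:main}.
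\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:second}]
Here $M_{11}=zG$ and $M_{22}=zG+\frac{p-n}{Tz}$, so $\varkappa=(1+H)^2M_{11}M_{22}$. For $|z|\ge\eps$, Lemma \ref{lem:count} gives $\|D\|+\|\hK\|\prec1$. By Proposition \ref{prop:matrix},
\[
\hK\det D=(\hK D)\operatorname{adj}D=\operatorname{adj}D+\Op(1/(T\eta)).
\]
The $(1,2)$ entry reads
\begin{equation}\label{eq:quad}
(1+H)\big((1-L)^2-M_{11}M_{22}\big)=1-L+\Op(1/(T\eta)).
\end{equation}
Multiply by $4(1+H)$ and complete the square to get the first claim.

In the example, $\cC=0$, so $L=0$. Let $u:=-G/10>0$. Then $1+H=z^2G=u/10$ and $M_{11}M_{22}=-u^2$. So \eqref{eq:quad} becomes $u(1+u^2)=10+\Op(1/T)$, and $u\to2$. Hence $1+H\to1/5$ and $1+4\varkappa\to9/25$, and \eqref{eq:second} tends to $(-\frac35-\frac35)/\frac25=-3$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}
We may assume $\tau<\eps$. Let $S:=\mathbf C_X=\bE$ and
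\[
g(w):=\tfrac1T\Tr(w-S)^{-1},\qquad h(w):=\tfrac1T\Tr S(w-S)^{-1}=wg(w)-\tfrac nT,\qquad r:=h-g-gh .
\]
Then $2L=g(z)+g(-z)$, $2H=h(z)+h(-z)$ and $2zA=2zB=h(z)-h(-z)$. Therefore
\begin{equation}\label{eq:res}
2(\hL-L)=\frac{r(z)}{1+h(z)}+\frac{r(-z)}{1+h(-z)}.
\end{equation}
Let $\cL$ be the Ornstein--Uhlenbeck generator in the entries of the $X(t)$, and let $\Phi(w):=\Tr\log(w-S)$. Its gradient in $X(t)$ is $-\frac2T(w-S)^{-1}X(t)$. Differentiating once more, we find
\begin{equation}\label{eq:OU}
\cL\Phi=2Tr+2\partial_wh,\qquad |\nabla\Phi|^2=4|\Im h|/|\Im w| .
\end{equation}

We use the local Marchenko--Pastur law \cite{BEKYY}. For $|\Re w-1|\le\frac12$ and $T^{-1+\eps/2}\le\Im w\le2$, it states that $g=g_T+\Op(1/(T\Im w))$, where $g_T$ is deterministic and analytic, $|g_T|+|\partial_wg_T|\le C$ and $|\Im g_T|\ge c$. Thus w.h.p.\ $|h(z)|\le C$ and $|\Im h(z)|\ge c$. By Cauchy's estimate, $\partial_wh(z)\prec1+1/(T\eta^2)\le2T^{-\eps}/\eta$.

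The Gaussian Poincar\'e inequality gives $\operatorname{Var}\Phi(1+\ii)\le C$. Integrating $\partial_w\Phi=Tg$ from $1+\ii$ to $z$, we get $\|\Phi(z)-\E\Phi(z)\|_2\le T^{\tau/2}$. Gaussian integration by parts then yields
\[
c/\eta\le\E|\nabla\Phi(z)|^2\le\|\Phi(z)-\E\Phi(z)\|_2\,\|\cL\Phi(z)\|_2\le T^{\tau/2}\|\cL\Phi(z)\|_2 .
\]
By \eqref{eq:OU}, the first term of \eqref{eq:res} has $L^2$ norm at least $cT^{-\tau/2}/(T\eta)$.

The point $-z$ is at distance at least $1$ from the spectrum of $S$. There $|g|\le C$ and $\Re(1+h)\ge\frac12$. The Poincar\'e inequality gives $\operatorname{Var}r\le C/T^2$, and $\E\cL\Phi=0$ gives $\E r=O(1/T)$. So the second term of \eqref{eq:res} is $O(1/T)$ in $L^2$, which is negligible. \qed

\subsection{Proof of Theorem \ref{th:reg}}
Let $\eta:=\delta^a$ and $z=E+\ii\eta$ with $\delta\le E\le2/\delta$. We will choose $a\ge35$ first, and then $\theta_0$.

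\subsubsection{Equations for two resolvents}
Set
\[
\Pi:=(z-\cS[K])^{-1},\qquad P:=\Gamma[\Pi\Pi^*],\qquad \cP[Q]:=\Gamma\big[\Pi\cS[KQK^*]\Pi^*\big],\qquad Q_1:=\Gamma[R\sC R^*].
\]
Since $\Im(z-\cS[K])=\eta+\cS[U]$, we have $\|\Pi\|\le1/\eta$. The map $\cP$ preserves positivity.

\begin{lem}\label{lem:dyson}
Write $\approx$ for equality up to $\Op(T^{-1/2}\eta^{-C_0})$. For an absolute constant $C_0$,
\[
\hK\approx K,\qquad M\approx\Gamma[\Pi],\qquad (1-\cP)Q_1\approx\Gamma[\Pi\sC\Pi^*],\qquad \hG[R\sC R^*]\approx JKQ_1K^*J.
\]
\end{lem}

\begin{proof}
We use \eqref{eq:wood} with $I=\{t\}$. By \eqref{eq:inv} and \eqref{eq:rank}, replacing $M$ by $M^t$ changes $\Pi$ by $O(T^{-1}\eta^{-5})$ in norm and makes it independent of $\xi_t$.

Let $\sB$ be a product of boundedly many factors among $R^t$, $R^{t*}$, $\Pi$, $\Pi^*$ and bounded deterministic matrices. Then (H2) gives $W_t'\sB W_t\approx\Gamma[\sB]$. Inside $\Gamma$, we may replace $R^t$ by $R$, as the difference has rank at most $2$. These estimates are uniform in $E$, by a union bound over a fine grid. In particular $K_t^{-1}\approx D$. Since $\|K_t\|\prec1/\eta$, we get $K_t\approx K$. Averaging over $t$ gives the first claim, and also the last one because $W_t'R=JK_tW_t'R^t$.

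Now let $\sB$ be such a product without $R^t$ or $R^{t*}$, and write $\langle\cdot\rangle=\frac1T\Tr$. Then
\[
\langle\sB FR\rangle=\frac1T\sum_t\Tr K_tW_t'R^t\sB W_t\approx\langle\sB\cS[K]R\rangle .
\]
As $R-\Pi=\Pi(F-\cS[K])R$, this gives $\langle\sB R\rangle\approx\langle\sB\Pi\rangle$, hence the second claim. In the same way,
\begin{align*}
\langle\sB FR\sC R^*\rangle&=\frac1T\sum_t\Tr K_tW_t'R^t\sC\big(R^{t*}+R^{t*}W_tK_t^*W_t'R^{t*}\big)\sB W_t\\
&\approx\langle\sB\cS[K]R\sC R^*\rangle+\langle\sB\cS[KQ_1K^*]R^*\rangle .
\end{align*}
Replacing $\sB$ by $\sB\Pi$, we get $\langle\sB R\sC R^*\rangle\approx\langle\sB\Pi(\sC+\cS[KQ_1K^*])R^*\rangle$. The four entries of $KQ_1K^*$ can be taken out of the trace, after which $R^*$ can be replaced by $\Pi^*$. This is the third claim.
\end{proof}

We take $\theta_0$ so small that $T^{-1/2}\eta^{-C_0}\le\eta^2$. By Lemmas \ref{lem:count} and \ref{lem:dyson}, w.h.p.\ and for all $E\in[\delta,2/\delta]$, the errors in Lemma \ref{lem:dyson} are at most $\eta$, and
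\begin{equation}\label{eq:apriori}
\tfrac1T\Tr|R|,\ \|D\|,\ \|K\|\le\delta^{-2},\qquad s_1\le1/(2\delta).
\end{equation}
We work on this event. Since $\Pi\cS[K]=z\Pi-1$, we have $\cP[D^*]=zP-\Gamma[\Pi]^*$. Hence $(1-\cP)D^*=J-zP+O(\eta)$, that is,
\begin{equation}\label{eq:flux}
(1-\cP)\Re D=J-EP+O(\eta),\qquad (1-\cP)V=\eta P+O(\eta).
\end{equation}

\subsubsection{The key estimate}
Let $f=f(E):=\Tr(RR^*\sC)/\Tr(RR^*)\in[-\fM,\fM]$ and
\[
Q_0:=\eta\,\Gamma[R(\sC-f)R^*]=\eta Q_1-fV .
\]
This matrix is Hermitian, and $\pm Q_0\preceq2\fM V$.

\begin{lem}\label{lem:key}
If $a$ is a large enough absolute constant, then $\|Q_0\|\le C\delta^4$.
\end{lem}

\begin{proof}
We may assume $\|V\|\ge\delta^4$. We have $\|V\|\le C\frac\eta T\Tr RR^*$. In this trace, the eigenvalues of $F$ below $E/2$ contribute $O(\eta/\delta^2)$. By \eqref{eq:ImH}, the others contribute $O(|\Im H|/\delta)$. Therefore
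\begin{equation}\label{eq:pos}
\Tr JU=-2\Im H+O(\eta)\ge c\delta^5 .
\end{equation}

\smallskip
\noindent\emph{Step 1: there is a real $\lambda$ with $\|Q_0-\lambda V\|\le\delta^{15}$.}
Suppose first that the smallest eigenvalue of $V$ is at most $\delta^{34}$. In an eigenbasis of $V$, we have $|(Q_0)_{ij}|\le C\sqrt{V_{ii}V_{jj}}$ and $\|V\|\le\delta^{-2}$. It then suffices to choose $\lambda$ to match the entry corresponding to the largest eigenvalue.

So let $V\succeq\delta^{34}$. Diagonalizing $V^{-1/2}Q_0V^{-1/2}$, we write
\[
V=x_1x_1^*+x_2x_2^*,\qquad Q_0=\lambda_1x_1x_1^*+\lambda_2x_2x_2^*,\qquad |\lambda_i|\le2\fM .
\]
If $|\lambda_1-\lambda_2|\le\delta^{17}$, we are done. We assume the contrary and derive a contradiction.

Write $O_*(u)$ for a quantity bounded by $\delta^{-C_1}u$, where $C_1$ is absolute and \emph{independent of $a$}. The vectors $x_i$ and the dual basis $y_i:=V^{-1}x_i$ are $O_*(1)$. By \eqref{eq:flux}, $\cP V\preceq2V$, so $\|\cP\|=O_*(1)$ by positivity. Using \eqref{eq:flux} again, $P=O_*(1)$. Then \eqref{eq:flux} and Lemma \ref{lem:dyson} show that $(1-\cP)V$ and $(1-\cP)Q_0$ are $O_*(\eta)$. Consequently
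\[
(1-\cP)[x_ix_i^*]=O_*(\eta),\qquad i=1,2 .
\]

Let $\{i,j\}=\{1,2\}$ and consider the positive linear form $\phi(Q):=y_i^*\cP[Q]y_i$. We have $\phi(x_ix_i^*)=1+O_*(\eta)$ and $\phi(x_jx_j^*)=O_*(\eta)$, hence $\phi(x_ix_j^*)=O_*(\sqrt\eta)$ by Cauchy--Schwarz. Thus $\phi(Q)=y_i^*Qy_i+O_*(\sqrt\eta\|Q\|)$ for all $Q$. Take $Q=\Re D$ and use \eqref{eq:flux}. As $EP\succeq0$, we get $y_i^*Jy_i\ge-O_*(\sqrt\eta)$. Since $x_j\perp y_i$ and $\Tr J=0$, it follows that
\begin{equation}\label{eq:neg}
x_j^*Jx_j\le O_*(\sqrt\eta).
\end{equation}

On the other hand, by \eqref{eq:w},
\[
|y_i^*\Gamma[\Pi]Kx_j|^2=|\Tr\sw_{y_i}^*\Pi\sw_{Kx_j}|^2\le m\|\sw_{y_i}^*\Pi\sw_{Kx_j}\|_\rF^2=\frac mT\,\phi(x_jx_j^*)=O_*(\eta).
\]
Since $JK=1+MK$ and $M=\Gamma[\Pi]+O(\eta)$, we get $y_i^*JKx_j=O_*(\sqrt\eta)$. This means that $JKx_j=\alpha_jx_j+O_*(\sqrt\eta)$ with $\alpha_j=O_*(1)$. By \eqref{eq:neg},
\[
\Tr JU=\sum_j(JKx_j)^*J(JKx_j)=\sum_j|\alpha_j|^2x_j^*Jx_j+O_*(\sqrt\eta)\le O_*(\delta^{a/2}).
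\]
For large $a$, this contradicts \eqref{eq:pos}.

\smallskip
\noindent\emph{Step 2: $\lambda$ is small.}
By Lemma \ref{lem:dyson}, $\eta\hG[R(\sC-f)R^*]=JKQ_0K^*J+O(\eta)$. We also have $\Tr J\hG[\sB]=\frac1T\Tr F\sB$ and $R^*FR=ER^*R-\Re R$. The definition of $f$ and \eqref{eq:apriori} then give
\[
\Tr JKQ_0K^*=-\frac\eta T\Tr(\Re R)(\sC-f)+O(\eta)=O(\eta\delta^{-2}).
\]
By Step 1, $|\lambda|\Tr JU\le C\delta^{11}$. So $|\lambda|\le C\delta^6$ by \eqref{eq:pos}, and $\|Q_0\|\le C\delta^4$.
\end{proof}

\subsubsection{Integration over $E$}
By the definition of $f$ and Lemma \ref{lem:key},
\begin{equation}\label{eq:two}
\eta\Tr R(\sC-f)R^*(\sC-f)=\eta\Tr R(\sC-f)R^*\sC=T\Tr JQ_0\le CT\delta^4 .
\end{equation}
Take a real orthonormal eigenbasis of $F$, with eigenvalues $\sigma_j$, which contains the vectors $(\bu_k,\bv_k)/\sqrt2$. The diagonal entries of $\sC$ on these vectors are the $o_k$. If $w_1,w_2$ lie in the lower half-plane, then $\Re(w_1\bar w_2)\ge\Re(w_1w_2)$. So the left side of \eqref{eq:two} is at least
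\[
\sum_k\frac{\eta(o_k-f(E))^2}{|z-s_k|^2}+\eta\Re\sum_{j\ne l}\frac{\sC_{jl}^2}{(z-\sigma_j)(z-\sigma_l)} .
\]

Let $\chi$ be the piecewise linear function equal to $1$ on $[2\delta,1/\delta]$ and to $0$ outside $[\delta,2/\delta]$. The integral $\int\frac{\chi(E)\ud E}{(z-\sigma_j)(z-\sigma_l)}$ is a divided difference of $s\mapsto\int\frac{\chi(E)\ud E}{z-s}$. The derivative of this function is $\int\frac{\partial\chi(E)\ud E}{z-s}$, which is $O((\delta\eta)^{-1/2})$ by Cauchy--Schwarz. Integrating \eqref{eq:two} against $\chi$ and using $\|\sC\|_\rF^2\le CT$, we obtain
\begin{equation}\label{eq:int}
\int_{2\delta}^{1/\delta}\sum_k\frac{\eta(o_k-f(E))^2}{|z-s_k|^2}\ud E\le CT\big(\delta^3+\sqrt{\eta/\delta}\big)\le CT\delta^3 .
\end{equation}
Define
\[
\varphi(s):=\frac1{2\eta}\int_{s-\eta}^{s+\eta}f(E)\mathbf 1_{[2\delta,1/\delta]}(E)\ud E .
\]
This function is bounded by $\fM$, vanishes on $[0,\delta]$ and is $\fM/\eta$-Lipschitz. By Jensen's inequality, \eqref{eq:apriori} and \eqref{eq:int},
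\[
\sum_{s_k>0}(o_k-\varphi(s_k))^2\le CT\delta^3+\sum_{0<s_k\le3\delta}o_k^2 .
\]

\subsubsection{Small singular values}
Let $y:=3\delta$, and now take $z=\ii y$. Then $L$ is real, $M_{11}=-\ii\alpha$ and $M_{22}=-\ii\beta$, where
\[
\alpha:=\frac yT\Tr\cA(y^2+\bE\bE')^{-1},\qquad \beta:=\frac yT\Tr\cB(y^2+\bE'\bE)^{-1}.
\]
As $o_k^2\le(\bu_k'\cA\bu_k)(\bv_k'\cB\bv_k)$, Cauchy--Schwarz gives $\sum_{s_k\le y}|o_k|\le2Ty\sqrt{\alpha\beta}$. This is at most $2T\sqrt y$ if $\alpha\beta\le1/y$.

If $\alpha\beta>1/y$, we count the singular values instead. The rank of $\bE$ is at most $T$, so
\[
\frac{\#\{k:0<s_k\le y\}}{2T}\le1+H(\ii y)=\hK_{12},\qquad\text{while}\quad K_{12}=\frac{1-L}{\alpha\beta+(1-L)^2}\le\frac1{2\sqrt{\alpha\beta}}\le\sqrt y .
\]
By Proposition \ref{prop:matrix} and \eqref{eq:inv}, $\|\hK-K\|\prec1/(Ty^3)$, so w.h.p.\ $\hK_{12}\le2\sqrt y$. In both cases $\sum_{0<s_k\le y}o_k^2\le CT\sqrt\delta$. This proves Theorem \ref{th:reg}. \qed

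\subsection{Proof of Theorem \ref{th:algo}}
The equality in \eqref{eq:excess} is Pythagoras' theorem. Apply Theorem \ref{th:reg} with $\theta:=\eps\min(\theta_0,1/(2a))$, so that $\eta\le\delta$ and $\eta\delta^{-a}\le T^{-\eps/2}$. Write $\varphi_k:=\varphi(s_k)$. All indices below run over the nonzero singular values.

Let $z_k:=s_k+\ii\eta$. For a sequence $g=(g_j)$, set
\[
\omega_{kj}:=\frac{\eta^2}{|z_k^2-s_j^2|^2},\qquad \Omega_k:=\sum_j\omega_{kj}s_j^2,\qquad (\cM g)_k:=\frac{s_k}{\Omega_k}\sum_j\omega_{kj}s_jg_j .
\]
Then
\begin{equation}\label{eq:M}
\Im H(z_k)=-\frac{2s_k\Omega_k}{T\eta},\qquad s_k\frac{\Im L(z_k)}{\Im H(z_k)}=(\cM o)_k .
\end{equation}
By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
(\cM g)_k^2\le\frac{s_k^2}{\Omega_k}\sum_j\omega_{kj}g_j^2,\qquad \big((\cM\varphi)_k-\varphi_k\big)^2\le\frac1{\Omega_k}\sum_j\omega_{kj}(s_k\varphi_j-s_j\varphi_k)^2 .
\end{equation}

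\subsubsection{Singular values above $\eta$}
Cut $[0,\infty)$ into cells of length $\eta/2$, and let $N_k$ be the number of singular values in the cell of $s_k$. The sum of $1/N_k$ over a cell is at most $1$. For $s_k\ge\eta$,
\[
\Omega_k\ge cN_k,\qquad \omega_{kj}(s_j+s_k)^2\le\frac{\eta^2}{\eta^2+(s_j-s_k)^2}.
\]
The properties of $\varphi$ give $|s_k\varphi_j-s_j\varphi_k|\le C(s_j+s_k)\min(1,\delta^{-a}|s_j-s_k|)$. We sum \eqref{eq:CS} over $k$, cell by cell and for each fixed $j$:
\begin{gather*}
\sum_{s_k\ge\eta}(\cM g)_k^2\le C\sum_jg_j^2,\\
\sum_{s_k\ge\eta}\big((\cM\varphi)_k-\varphi_k\big)^2\le CT\sum_{i\ge1}\frac{\min(1,(i\eta\delta^{-a})^2)}{i^2}\le CT\eta\delta^{-a}.
\end{gather*}
Taking $g=o-\varphi$, we get
\[
\sum_{s_k\ge\eta}\big((\cM o)_k-o_k\big)^2\le CT\big(\sqrt\delta+T^{-\eps/2}\big).
\]
By Theorem \ref{th:main} and \eqref{eq:M}, $|\hat s_k-(\cM o)_k|\prec1/N_k$ uniformly in $k$. Since $s_1\prec1$, there are $\Op(1/\eta)$ nonempty cells. Hence
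\[
\sum_{s_k\ge\eta}\big(\hat s_k-(\cM o)_k\big)^2\prec1/\eta\le T^{1-\eps}.
\]

\subsubsection{Singular values below $\eta$}
As $\varphi$ vanishes on $[0,\delta]$, we have $\sum_{0<s_k\le\delta}o_k^2\le CT\sqrt\delta$. Together with the two previous bounds, this proves \eqref{eq:excess}.

It remains to remove the threshold. For $s_k<\eta$, the weight $\omega_{kj}$ is comparable to $\eta^2/(\eta^2+s_j^2)^2$. So $\Omega_k$ is comparable to $\Omega:=\sum_j\eta^2s_j^2/(\eta^2+s_j^2)^2$, and $\sum_{s_k<\eta}s_k^2\le4\eta^2\Omega$. By \eqref{eq:CS},
\[
\sum_{s_k<\eta}(\cM o)_k^2\le C\sum_j\frac{\eta^4o_j^2}{(\eta^2+s_j^2)^2}\le CT\big(\sqrt\delta+(\eta/\delta)^4\big).
\]
The function $\hL-L$ is real on the imaginary axis. So Theorem \ref{th:main} and Cauchy's estimate give $\Im(\hL-L)(z_k)\prec s_k/(T\eta^2)$. By \eqref{eq:M}, the unthresholded values satisfy $|\hat s_k-(\cM o)_k|\prec s_k/(\eta\Omega)$, and the sum of the squares of these errors is $\Op(1/\Omega)$. If $s_1\ge\eta$, then $\Omega\ge\eta^2/(4s_1^2)$. This sum is then $\Op(\eta^{-2})$, which is $\Op(T^{1-2\eps})$ when $\eta\ge T^{-1/2+\eps}$. \qed

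\section{Appendix}

\subsection{Consequences of the concentration hypothesis}\label{app:conc}
We use the following form of Burkholder's inequality: martingale differences $d_j$ satisfy $\|\sum d_j\|_q\le C_q(\sum\|d_j\|_q^2)^{1/2}$ for $q\ge2$. Applying (H2) to rank one matrices and to $\sB^*\sB$ gives $\|u'\xi\|_q\le C_q|u|$ and $\big\||\sB\xi|\big\|_q\le C_q\|\sB\|_\rF$. Therefore, for deterministic $\sB$ and $s\ne t$,
\begin{equation}\label{eq:mom}
\|\xi_s'\sB\xi_t\|_q\le C_q\|\sB\|_\rF,\qquad \Big\|\sum_{t\in I}(\xi_t'\sB\xi_t-\Tr\sB)\Big\|_q\le C_q\sqrt{|I|}\,\|\sB\|_\rF .
\end{equation}

The matrix Chernoff inequality \cite{Tropp} states the following. If $\sB_t\succeq0$ are independent $m\times m$ matrices with $\|\sB_t\|\le r$ and $\|\sum\E\sB_t\|\le1$, then $\mathbb P(\|\sum\sB_t\|\ge u)\le m(\mathrm e/u)^{u/r}$ for $u\ge\mathrm e$. By (H2), w.h.p.\ $|\xi_t|^2\le T^{1+\tau/2}$ for all $t$. We apply the inequality to the truncated matrices $\xi_t\xi_t'/T$, with $r=T^{\tau/2}$ and $u=T^\tau$, and obtain $\ell\prec1$.

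\subsection{A moment inequality for weakly dependent sums}
The next lemma is the inequality of Bousquet, Klochkov and Zhivotovskiy \cite[Section 3.1]{BKZ}, which builds on \cite{FV}, with $L^q$ hypotheses in place of almost sure ones. The proof is theirs.

\begin{lem}\label{lem:BKZ}
Let $\zeta_1,\dots,\zeta_N$ be independent, let $\E_j$ denote integration over $\zeta_j$, and let $q\ge2$. Let $g_1,\dots,g_N$ be functions of these variables such that
\[
\E_ig_i=0,\qquad \|\E[g_i\,|\,\zeta_i]\|_q\le\alpha,\qquad \|g_i-\E_jg_i\|_q\le\beta\quad(j\ne i).
\]
Then $\|\sum_ig_i\|_q\le C_q\big(\sqrt N\alpha+N\beta\log(2N)\big)$.
\end{lem}

\begin{proof}
Adding null terms, we may assume that $N$ is a power of $2$. For a dyadic interval $S\ni i$, let $g_i^S$ be $g_i$ integrated over the $\zeta_j$ with $j\in S\setminus\{i\}$. If $S^+$ is the parent of $S$, then $h_i^S:=g_i^S-g_i^{S^+}$ is a sum of $|S|$ martingale differences, each of $L^q$ norm at most $\beta$. So $\|h_i^S\|_q\le C_q\sqrt{|S|}\beta$.

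Given $(\zeta_j)_{j\notin S}$, the variables $h_i^S$, $i\in S$, are independent and centered. Hence $\|\sum_{i\in S}h_i^S\|_q\le C_q|S|\beta$. Finally,
\[
\sum_ig_i=\sum_i\E[g_i\,|\,\zeta_i]+\sum_S\sum_{i\in S}h_i^S,
\]
where $S$ runs over the proper dyadic intervals, whose lengths add up to $N\log_2N$. The first sum has independent centered terms, so its norm is at most $C_q\sqrt N\alpha$.
\end{proof}

\end{document}
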